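\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Existence and life span of positive solutions]{Existence and life span of positive solutions of heat equations with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positivity improving selfadjoint semigroup $e^{-tL}$ and an arbitrary measurable potential $V\ge0$, we give a necessary and sufficient condition for $u'+Lu=Vu$ to have a positive solution on some time interval. No growth bound is imposed on the solution. The condition is stationary, and it determines the maximal life span up to a factor four. For Laplacians it is a Hardy inequality with a remainder independent of $V$. Cabr\'e and Martel showed that the inequality without remainder is sufficient and almost necessary. We show that for compactly supported potentials it is necessary precisely in dimensions at most three. From dimension four on, complete blow-up can occur at any prescribed time.
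\end{abstract}
\maketitle

\section*{Introduction}

A sufficiently singular source can destroy all positive solutions of a linear heat equation. Let $e^{-tL}$ be a positivity improving selfadjoint semigroup with form $Q$, and let $V\ge0$ be measurable. We are concerned with two questions about the equation $u'+Lu=Vu$:
\begin{itemize}
\item For which $V$ is there a positive solution on some time interval?
\item How long can such a solution live?
\end{itemize}

For the Laplacian and $V=c|x|^{-2}$, Baras and Goldstein \cite{BG} found that positive solutions exist exactly when $c$ does not exceed the Hardy constant. Cabr\'e and Martel \cite{CM} treated general potentials on smooth bounded domains by means of
\[
\lambda_0(V)=\inf\Bigl\{Q(\psi)-\int V\psi^2 \Bigm| \psi\in D(Q),\ \|\psi\|=1\Bigr\}.
\]
They proved that \emph{exponentially bounded} positive solutions exist if and only if $\lambda_0(V)>-\infty$. They also proved that there is no positive solution at all if $\lambda_0((1-\varepsilon)V)=-\infty$ for some $\varepsilon>0$. Versions for other operators can be found in \cite{GZ,GGR,BK}. Keller, Lenz, Vogt and Wojciechowski \cite{KLVW} extended the first statement to all positivity improving selfadjoint semigroups, using their theorem on large time behaviour and work of Voigt \cite{Vo}. Zhang \cite{Zh} described the $L^2$ potentials with a positive $L^2$ solution through a time dependent Riccati equation. We know of no earlier condition of stationary type that is both necessary and sufficient for existence.

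Such a condition is given here, in the generality of \cite{KLVW}. A positive solution exists if and only if there are a positive function $\phi$, a function $W\ge0$ and a number $t>0$ with
\[
L\phi+W\phi\ge V\phi\qquad\text{and}\qquad\int e^{tW}\phi^2\,dm<\infty .
\]
The supremum of these $t$ is the maximal life span up to a factor four (Theorem~\ref{main}). Constant $W$ corresponds to $\lambda_0(V)>-\infty$, as in the Allegretto--Piepenbrink theorem. On a Riemannian manifold the condition says that, for some function $\eta$ and some $\tau>0$,
\[
V+\tau^2|\nabla\eta|^2\le-\Delta+\eta
\]
in the sense of forms. This in turn is equivalent to a Hardy inequality with a universal remainder. The life span is then determined up to a factor $\pi$ (Theorem~\ref{manifold}).

We also decide whether the $\varepsilon$ in the theorem of Cabr\'e and Martel can be removed. For compactly supported potentials it can if the dimension is at most three, and it cannot otherwise. If the potential may be singular at the boundary, the threshold drops from three to one.

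The proof of necessity begins, as in \cite{CM}, by testing the equation with $\psi^2/u$. This produces a square, which is discarded there. The new point is that this square, averaged in time against $\sin^2$, controls the gradient of the growth rate of $u$. For nonlocal operators the growth rate has to be replaced by the solution of a convex optimization problem. Conjugation by exponential weights is borrowed from Agmon \cite{Ag} and Davies \cite{Da}, and the variational use of $Lu/u$ goes back to Donsker and Varadhan \cite{DV}.

Section~\ref{s1} contains the framework and the sufficiency of the condition. Necessity is proved for matrices in Section~\ref{s2} and in general in Section~\ref{s3}. Section~\ref{s4} specializes to manifolds, and Section~\ref{s5} deals with the role of the dimension and with sharpness.

\section{Framework and a sufficient condition}\label{s1}

We start by defining the life span and bounding it from below.

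Let $(X,m)$ be a $\sigma$-finite measure space. All functions are real, and $\|\cdot\|$ is the norm of $L^2=L^2(X,m)$. A function is \emph{positive} if it is non-negative and not almost everywhere zero. Let $L$ be selfadjoint and bounded below, and assume that $e^{-tL}f>0$ almost everywhere for all positive $f\in L^2$ and $t>0$. Adding a constant to $L$ changes neither of the numbers $T_*$, $t_*$ defined below, so we assume $L\ge0$.

For measurable $V\colon X\to[0,\infty)$ put $V_k=\min\{V,k\}$ and $S_k(t)=e^{-t(L-V_k)}$. By the Trotter product formula, $e^{-tL}f\le S_k(t)f\le S_{k+1}(t)f$ for $f\ge0$. Let $S(t)f=\sup_kS_k(t)f$, with values in $[0,\infty]$. The \emph{life span} is
\[
T_*=\sup\{t>0\mid S(t)f\not\equiv\infty\text{ for some positive }f\in L^2\},
\]
where $\sup\emptyset=0$. After time $T_*$ every positive initial value has blown up almost everywhere. Thus $T_*=0$ is the instantaneous complete blow-up of \cite{BG,CM}. If $\lambda_0(V)>-\infty$, then $\|S_k(t)\|\le e^{-t\lambda_0(V)}$ and $T_*=\infty$.

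\begin{lemma}\label{datum}
Let $0<T<T_*$. Then there are $\delta>0$ and a positive $h\in L^2$ such that $f=e^{-\delta L}h$ satisfies $\|f\|=1$ and
\[
Z:=\sup_k\sup_{0\le s\le T}\ip{f}{S_k(s)f}<\infty .
\]
\end{lemma}

\begin{proof}
There are $\delta>0$ and positive $f_1,f_2\in L^2$ with $\ip{f_1}{S(T+4\delta)f_2}<\infty$. As in \cite[Theorem~2.1]{KLVW}, we pass to a minimum and put $h=\min\{e^{-\delta L}f_1,e^{-\delta L}f_2\}$. For $f=e^{-\delta L}h$ we get
\[
\ip f{S_k(T)f}\le\ip h{S_k(T+2\delta)h}\le\ip{f_1}{S(T+4\delta)f_2}.
\]
The function $s\mapsto\ip f{S_k(s)f}$ is log-convex by the spectral theorem. It remains to normalize $f$.
\end{proof}

\textbf{Remarks.} (a) Log-convexity also gives $\ip f{S(s)f}\le Z^{s/T}$. Together with $S(s)f\ge e^{-sL}f$, this yields $S(s)f\to f$ in $L^1(X,fm)$ as $s\to0$. So $S(\cdot)f$ is an approximated solution on $[0,T]$ in the sense of \cite{KLVW}. In the setting of \cite{CM} it is the minimal non-negative weak solution, see \cite{CM} and \cite[Section~4]{KLVW}. There, $T_*$ is the maximal time of existence of positive weak solutions.

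(b) One initial value serves for all $t<T_*$. Indeed, take $f_n$ from the lemma for times $T_n\uparrow T_*$. There is a set of finite positive measure on which each $f_n$ is bounded away from zero, and its indicator function will do.

\begin{definition}
Let $\phi\in L^2$ be positive and $W\ge0$ measurable with $W\phi\in L^2$. We call $(\phi,W)$ a \emph{supersolution} if
\[
\int V\phi v\,dm\le\ip\phi{Lv}+\ip{W\phi}v\qquad\text{for all }0\le v\in D(L).
\]
We write $t_*$ for the supremum of all $t>0$ such that $\int e^{tW}\phi^2\,dm<\infty$ for some supersolution $(\phi,W)$.
\end{definition}

If $\phi=\sum\phi_i$ and $W\phi=\sum W_i\phi_i$ with $\phi_i,W_i\ge0$, then convexity of the exponential function gives
\begin{equation}\label{conv}
e^{tW/2}\phi\le\sum_ie^{tW_i/2}\phi_i .
\end{equation}

\begin{theorem}\label{suff}
Every supersolution satisfies $\ip\phi{S(t)\phi}\le\int e^{tW}\phi^2\,dm$ for all $t>0$. In particular, $t_*\le T_*$.
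\end{theorem}

\begin{proof}
It suffices to prove the inequality with $V$ replaced by $V_k$.

Suppose first that $W$ is bounded, and let $P_s=e^{-s(L-V_k+W)}$. For $0\le v\in D(L)$ the derivative of $\ip\phi{P_sv}$ is non-positive. Hence $0<P_s\phi\le\phi$. The operators $v\mapsto\phi^{-1}P_s(\phi v)$ are therefore symmetric and sub-Markovian with respect to $\phi^2m$, so they are contractions on every $L^p(\phi^2m)$. Applying H\"older's inequality $n$ times, we find
\[
\ip\phi{(P_{t/n}e^{tW/n})^n\phi}\le\|e^{tW/n}\|_{L^n(\phi^2m)}^n=\int e^{tW}\phi^2\,dm .
\]
The left side tends to $\ip\phi{S_k(t)\phi}$ by the Trotter product formula.

For general $W$ let $r_n=(L+1)^{-1}((W-n)_+\phi)$. Then $r_n\ge0$ and $\|r_n\|\to0$. Define $\phi_n=\phi+r_n$ and a bounded function $W_n$ by
\[
W_n\phi_n=\min\{W,n\}\phi+(k+1)r_n .
\]
Since $Lr_n=(W-n)_+\phi-r_n$, the pair $(\phi_n,W_n)$ is a supersolution for $V_k$. By the first case and \eqref{conv},
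\[
\ip\phi{S_k(t)\phi}^{1/2}\le\|e^{tW_n/2}\phi_n\|\le\|e^{tW/2}\phi\|+e^{t(k+1)/2}\|r_n\|.
\]
Now let $n\to\infty$.
\end{proof}

\section{Matrices}\label{s2}

The converse of Theorem~\ref{suff} rests on an estimate for matrices which is independent of their size. Vectors are treated as functions on a finite set, so products and exponentials of vectors are taken entrywise.

The following weight on $[0,T]$ will be used here and in Section~\ref{s4}:
\begin{equation}\label{w}
w(s)=\frac2T\sin^2\frac{\pi s}T,\qquad\int_0^Tw\,ds=1,\qquad\int_0^T\frac{(w')^2}{w}\,ds=\frac{4\pi^2}{T^2}.
\end{equation}

\begin{prop}\label{matrix}
Let $A$ be a real symmetric matrix with negative off-diagonal entries and $f$ a unit vector with positive entries. Let $T=8\tau>0$, $\kappa\ge0$ and $Z\ge1$ satisfy $\ip f{Af}\le\kappa$ and $\ip f{e^{-TA}f}\le Z$. Then there are vectors $\phi,W,q\ge0$ with
\[
(A+W)\phi=q\le f,\qquad\|e^{\tau W}\phi\|\le e^\tau,\qquad\ip qf\ge e^{-\tau C_0},
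\]
where $C_0=\kappa+(2\pi+2\log Z)/T$.
\end{prop}

\begin{proof}
For a vector $\chi$ let $A_\chi$ be the symmetric part of $e^\chi Ae^{-\chi}$. Then $\ip\psi{A_\chi\psi}=\ip\psi{A\psi}-G_\psi(\chi)$, where
\[
G_\psi(\chi)=\sum_{i\ne j}|A_{ij}|\psi_i\psi_j\bigl(\cosh(\chi_i-\chi_j)-1\bigr).
\]
For $\psi\ge0$ the function $G_\psi$ is non-negative, even and convex. For vectors $\psi$, $U$ with positive entries we have
\begin{equation}\label{picone}
\ip{AU}{\psi^2/U}=\ip\psi{A\psi}-G_\psi(\log(U/\psi)).
\end{equation}

\emph{Step 1: An optimization problem.} Let $F(\eta)$ be the lowest eigenvalue of $A_{\tau\eta}+\eta$. By the Perron--Frobenius theorem it is simple and has an eigenvector with positive entries. So $F$ is smooth. It is also concave, being a minimum of concave functions indexed by the unit vectors $\psi\ge0$.

Let $\eta$ minimize $J=\sum\eta f^2$ subject to $\eta\ge0$ and $F(\eta)\ge0$. A minimizer exists, and large constant vectors satisfy the constraints strictly. We claim that
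\begin{equation}\label{J}
J\le C_0 .
\end{equation}
We may assume $J>0$. By the Kuhn--Tucker theorem there are a number $c\ge0$ and a vector $\sigma\ge0$ with
\[
f^2=c\nabla F(\eta)+\sigma,\qquad cF(\eta)=0,\qquad\sum\sigma\eta=0.
\]
As $J>0$, we have $c>0$ and hence $F(\eta)=0$. Let $\psi$ be the positive eigenvector with $\|\psi\|^2=c$, and write $G=G_\psi$ and $\nu=f^2-\sigma$. Then
\[
\nu\le f^2,\qquad\sum\eta\nu=J,\qquad\psi^2-\nu=\tau\nabla G(\tau\eta).
\]
Put $\ell(\chi)=\tau^{-1}\sum\chi(\psi^2-\nu)$. The last identity says that the concave function $\ell-G$ attains its maximum $B\ge0$ at $\tau\eta$. From $\ip\psi{A\psi}-G(\tau\eta)+\sum\eta\psi^2=0$ we obtain
\begin{equation}\label{JB}
J=-\ip\psi{A\psi}-B .
\end{equation}
Moreover,
\begin{equation}\label{K}
K\ell(\chi)-G(\chi)\le(K^2+\tfrac14)B\qquad\text{for all }K\in\R\text{ and all }\chi .
\end{equation}
Indeed, if $|K|\ge1$, then $G(\chi)\ge K^2G(\chi/K)$, so the left side is at most $K^2B$. If $|K|\le1$, it is at most $|K|(|\ell(\chi)|-G(\chi))\le|K|B$.

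\emph{Step 2: Comparison with the semigroup.} Let
\[
u(s)=e^{-sA}f,\qquad U(s)=\int_0^su(r)\,dr,\qquad y=\log U,\qquad\chi_s=y(s)-\log\psi .
\]
Then $y'\ge0$ and $AU=f-U'\ge-U'$. By \eqref{picone} and $\nu\le f^2$,
\[
-\ip\psi{A\psi}\le\sum y'\psi^2-G(\chi_s)\le\sum y'f^2+\tau\frac d{ds}\ell(\chi_s)-G(\chi_s).
\]
Multiply by $w$ and integrate the middle term by parts. There are no boundary terms, since $y(s)=O(|\log s|)$ as $s\to0$. Using \eqref{K} with $K=-\tau w'/w$, and then \eqref{w}, we get
\[
-\ip\psi{A\psi}\le\int_0^Tw\sum y'f^2\,ds+\Bigl(\frac{\pi^2}{16}+\frac14\Bigr)B .
\]
The factor in front of $B$ is less than one. So \eqref{JB} gives $J\le\int_0^Tw\sum y'f^2\,ds$.

To estimate this integral, put $\Lambda(s)=\sum f^2\log(U(s)/(sf))$, so that $\sum y'f^2=1/s+\Lambda'(s)$. By Jensen's inequality,
\[
\Lambda(s)\le\log\bigl(\ip f{U(s)}/s\bigr)\le\log Z\qquad(0<s\le T).
\]
On the other hand, \eqref{picone} shows that
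\[
\frac d{dr}\sum f^2\log u(r)=-\ip{Au}{f^2/u}\ge-\kappa .
\]
Concavity of the logarithm then yields $\Lambda(s)\ge-\kappa s/2$. As $w$ increases from $0$ to $2/T$ and then decreases to $0$, we conclude that
\[
J\le\int_0^T\frac ws\,ds-\int_0^Tw'\Lambda\,ds\le\frac{2\pi}T+\frac2T\Bigl(\log Z+\frac{\kappa T}2\Bigr)=C_0 .
\]
This proves \eqref{J}.

\emph{Step 3: The supersolution.} The lowest eigenvalue of $A+\eta$ is attained at a non-negative vector, so it is at least $F(\eta)\ge0$. Put
\[
W=\eta+1,\qquad q=e^{-\tau\eta}f,\qquad\phi=(A+W)^{-1}q=\int_0^\infty e^{-s(A+W)}q\,ds\ge0 .
\]
For $\xi=e^{\tau\eta}\phi$ we have
\[
\|\xi\|^2\le\ip\xi{(A_{\tau\eta}+W)\xi}=\ip\xi{e^{\tau\eta}(A+W)\phi}=\ip\xi f .
\]
Thus $\|\xi\|\le1$. Finally, $\ip qf\ge e^{-\tau J}$ by Jensen's inequality.
\end{proof}

\section{Positivity improving semigroups}\label{s3}

We now return to the setting of Section~\ref{s1} and prove the main result.

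\begin{theorem}\label{main}
Let $e^{-tL}$ be a positivity improving selfadjoint semigroup and $V\ge0$ measurable. Then
\[
t_*\le T_*\le4t_* .
\]
\end{theorem}

The passage from matrices to operators is by weak compactness. Given a positive $f\in D(L)$ and $\tau,c>0$, let $\mathcal K$ be the set of triples $(\phi,g,q)$ of non-negative functions in $L^2$ with
\[
\|\phi e^{\tau g/\phi}\|\le e^\tau,\qquad\|q\|\le1,\qquad\ip qf\ge c .
\]
Where $\phi=0$, we read $\phi e^{\tau g/\phi}$ as $0$ if $g=0$ and as $\infty$ if $g>0$.

\begin{lemma}\label{compact}
Suppose that for all $k$, all $\delta>0$ and all non-negative $v_1,\dots,v_l\in D(L)$ there is $(\phi,g,q)\in\mathcal K$ with
\begin{equation}\label{test}
\ip\phi{(L-V_k)v_i}+\ip{g-q}{v_i}\ge-\delta\qquad(i=1,\dots,l).
\end{equation}
Then $t_*\ge2\tau$.
\end{lemma}

\begin{proof}
The function $(a,b)\mapsto ae^{\tau b/a}$ is convex and lower semicontinuous on $[0,\infty)^2$, and it dominates $a+\tau b$. So $\mathcal K$ is convex, closed and bounded, hence weakly compact.

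The conditions \eqref{test} are weakly closed and become stronger as $k$ increases. By the finite intersection property, one triple in $\mathcal K$ satisfies them for all $k$, $\delta$ and $v$. Monotone convergence gives
\[
\int V\phi v\,dm+\ip qv\le\ip\phi{Lv}+\ip gv\qquad(0\le v\in D(L)).
\]
Since $g$ vanishes where $\phi$ does, the choice $v=f$ shows that $\phi\ne0$. With $W=g/\phi$ on $\{\phi>0\}$ and $W=0$ elsewhere, $(\phi,W)$ is a supersolution and $\|e^{\tau W}\phi\|\le e^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first inequality is Theorem~\ref{suff}. For the second, let $0<T=8\tau<T_*$ and take $f$ and $Z$ from Lemma~\ref{datum}. Fix $k$, $\delta$ and $v_1,\dots,v_l$ as in Lemma~\ref{compact}.

The bounded operators $B_\varepsilon=\varepsilon^{-1}(1-e^{-\varepsilon L})-V_k$ satisfy $-k\le B_\varepsilon\le L$, and they converge to $L-V_k$ on $D(L)$ as $\varepsilon\to0$. Hence $e^{-TB_\varepsilon}\to S_k(T)$ strongly, see \cite[Theorems~VIII.20 and~VIII.25]{RS}.

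For a finite family of disjoint sets of finite positive measure, let $E$ be the orthogonal projection onto the span of their indicator functions. These projections form a net converging strongly to the identity. For fixed $\varepsilon$, the operators $A=EB_\varepsilon E$ and $e^{-TA}$ thus converge strongly to $B_\varepsilon$ and $e^{-TB_\varepsilon}$.

Choosing first $\varepsilon$ and then $E$, we can therefore arrange that $\|Ef\|\ge\frac12$ and, with $\hat f=Ef/\|Ef\|$,
\[
\ip{\hat f}{A\hat f}\le Q(f)+1,\qquad\ip{\hat f}{e^{-TA}\hat f}\le Z+1,\qquad\|(A-L+V_k)v_i\|\le\delta e^{-\tau}.
\]
In the basis of normalized indicator functions, $A$ has negative off-diagonal entries, because $e^{-\varepsilon L}$ is positivity improving. The entries of $\hat f$ are positive. Proposition~\ref{matrix} now provides non-negative step functions $\phi$, $g=W\phi$ and $q$ with $A\phi+g=q$. They form a triple in $\mathcal K$ with $c=\frac12e^{-\tau C_0}$, where $C_0$ depends only on $Q(f)$, $Z$ and $T$. Since $\|\phi\|\le e^\tau$, this triple satisfies \eqref{test}. Lemma~\ref{compact} gives $t_*\ge T/4$.
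\end{proof}

\begin{coro}
The equation $u'+Lu=Vu$ has a positive approximated solution on some time interval if and only if $t_*>0$. It has one which stays finite for all times if and only if $t_*=\infty$. If $t_*=0$, there is instantaneous complete blow-up.
\end{coro}

\textbf{Remarks.} (a) The criterion of \cite{CM,KLVW} is the case of constant $W$. If $W\le a$, then $\ip\phi{S(t)\phi}\le e^{at}\|\phi\|^2$, and $\lambda_0(V)\ge-a$ follows from \cite[Proposition~4.1]{KLVW}. Conversely, let $a>\max\{0,-\lambda_0(V)\}$ and let $f$ be positive. Then $\lim_k(L-V_k+a)^{-1}f$ is a supersolution with $W=a$.

(b) Neither kernels nor locality were used. The theorem covers, for instance, connected graphs with unbounded degree, metric graphs and fractional Laplacians.

(c) The lower bound is attained (Theorem~\ref{wells}). We do not know the best constant in the upper bound, and we have no exact formula for $T_*$.

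\section{Laplacians on manifolds}\label{s4}

For Laplacians the criterion becomes a Hardy inequality, and the constant improves.

Let $M$ be a connected Riemannian manifold, not necessarily complete, and $L=-\Delta$ with form domain $H^1_0(M)$. This includes Euclidean domains with Dirichlet boundary conditions. Let $\T$ be the set of compactly supported Lipschitz functions. Fix $\zeta\in C_c^\infty(M)$ with $\|\zeta\|=1$, and for $\psi\in\T$ with $\|\psi\|=1$ put
\[
R(\psi)=\sup\Bigl\{\Bigl(\int\chi\,(\psi^2-\zeta^2)\Bigr)^2\Bigm|\chi\in H^1_\loc(M),\ \int|\nabla\chi|^2\psi^2\le1\Bigr\}.
\]
This is the square of a weighted $H^{-1}$ norm of $\psi^2-\zeta^2$, familiar from optimal transport \cite{Ot}. It may be infinite, and it does not depend on $V$. By homogeneity,
\begin{equation}\label{legendre}
\sup_{\eta\in H^1_\loc}\Bigl(\int\eta\,(\psi^2-\zeta^2)-\tau^2\int|\nabla\eta|^2\psi^2\Bigr)=\frac{R(\psi)}{4\tau^2}.
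\end{equation}

\begin{prop}\label{dual}
For $\tau>0$ the following are equivalent:
\begin{itemize}
\item[(i)] There is $0\le\eta\in H^1_\loc(M)$ such that
\begin{equation}\label{H}
\int\bigl(V+\tau^2|\nabla\eta|^2\bigr)\psi^2\le\int|\nabla\psi|^2+\int\eta\psi^2\qquad(\psi\in\T).
\end{equation}
\item[(ii)] There is $C\in\R$ such that
\[
\int V\psi^2\le\int|\nabla\psi|^2+\frac{R(\psi)}{4\tau^2}+C\qquad(\psi\in\T,\ \|\psi\|=1).
\]
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{legendre}, (i) implies (ii) with $C=\int\eta\zeta^2$.

Assume (ii). Exhaust $M$ by smooth, connected, relatively compact open sets $\Omega_j$ containing the support of $\zeta$, with $\Omega_j=M$ if $M$ is compact. Let $\omega_j\in\T$ be the normalized positive Dirichlet ground state of $\Omega_j$. The spectral gap of $\Omega_j$, applied to $\chi\omega_j$, gives the Poincar\'e inequality
\begin{equation}\label{poincare}
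\int\Bigl(\chi-\int\chi\omega_j^2\Bigr)^2\omega_j^2\le C_j\int|\nabla\chi|^2\omega_j^2\qquad(\chi\in H^1_\loc).
\end{equation}
As $\zeta^2/\omega_j\in L^2$, it follows that $R(\omega_j)<\infty$. In particular, $V\in L^1_\loc$. For normalized $\psi\in\T$ put
\[
\Phi(\eta,\psi)=\int\bigl(V+\tau^2|\nabla\eta|^2-\eta\bigr)\psi^2-\int|\nabla\psi|^2+\int\eta\zeta^2 .
\]
This is convex in $\eta$ and does not change when a constant is added to $\eta$. By (ii) and \eqref{legendre}, $\inf_\eta\Phi(\eta,\psi)\le C$.

Let $\psi_1,\dots,\psi_n\in\T$ be normalized. If $p_i\ge0$, $\sum p_i=1$ and $\psi=(\sum p_i\psi_i^2)^{1/2}$, then $|\nabla\psi|^2\le\sum p_i|\nabla\psi_i|^2$, so that $\sum p_i\Phi(\eta,\psi_i)\le\Phi(\eta,\psi)$. Therefore no hyperplane separates the point $(C+1,\dots,C+1)$ from the open convex set
\[
\{a\in\R^n\mid\text{there is }\eta\text{ with }a_i>\Phi(\eta,\psi_i)\text{ for all }i\}.
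\]
So there is $\eta_n$ with $\int\eta_n\zeta^2=0$ and $\Phi(\eta_n,\psi_i)\le C+1$ for $i\le n$.

We apply this to a sequence $(\psi_i)$ which contains all $\omega_j$ and approximates every normalized element of $\T$, uniformly and in $H^1$, with supports in a fixed compact set. The condition for $\omega_j$ bounds $\int|\nabla\eta_n|^2\omega_j^2$ for large $n$, since $R(\omega_j)<\infty$. By \eqref{poincare}, $(\eta_n)$ is bounded in $H^1_\loc$. A weak limit point $\eta$ satisfies $\int\eta\zeta^2=0$ and $\Phi(\eta,\psi)\le C+1$, first for the $\psi_i$ and then for all normalized $\psi\in\T$. Hence $(\eta+C+1)_+$ satisfies \eqref{H}.
\end{proof}

Let $\tau_*$ be the supremum of all $\tau$ for which these conditions hold.

\begin{theorem}\label{manifold}
For every measurable $V\ge0$ on $M$,
\[
2\tau_*\le t_*\le T_*\le2\pi\tau_* .
\]
\end{theorem}

\begin{proof}
\emph{The last inequality.} Let $0<T=2\pi\tau<T_*$, take $f=e^{-\delta L}h$ from Lemma~\ref{datum}, and put $u_k(s)=S_k(s)f$. Then $u_k\in C^1([0,T];L^2)\cap C([0,T];D(L))$.

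On each compact subset of $M$, the functions $u_k(s)\ge e^{-(s+\delta)L}h$ are bounded below by a positive constant, uniformly in $k$ and $s\in[0,T]$. So is $f$, and Lemma~\ref{datum} therefore bounds $u_k(s)$ in $L^1_\loc$. Consequently $y_k=\log u_k$ is bounded in $L^2_\loc$, uniformly in $k$ and $s$.

Testing the equation with $\psi^2/u_k$, where $\psi\in\T$, gives
\begin{equation}\label{square}
\int V_k\psi^2+\int|\psi\nabla y_k-\nabla\psi|^2=\int|\nabla\psi|^2+\int y_k'\psi^2 .
\end{equation}
With $w$ from \eqref{w}, define
\[
\eta_k=\int_0^Twy_k'\,ds=-\int_0^Tw'y_k\,ds .
\]
Since $w'$ has integral zero, $\psi\nabla\eta_k=-\int_0^Tw'(\psi\nabla y_k-\nabla\psi)\,ds$. The Cauchy--Schwarz inequality and \eqref{w} show that
\[
\tau^2|\nabla\eta_k|^2\psi^2\le\int_0^Tw\,|\psi\nabla y_k-\nabla\psi|^2\,ds .
\]
Integrating \eqref{square} against $w$ thus yields the inequality \eqref{H} for $V_k$ and $\eta_k$. As $(\eta_k)$ is bounded in $L^2_\loc$, this inequality bounds it in $H^1_\loc$. A weak limit point $\eta$ satisfies the inequality for $V$, and so does $\eta_+$. Hence $\tau\le\tau_*$.

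\emph{The first inequality.} Let $\eta\ge0$ satisfy \eqref{H}. Let $\mathcal D\subset H^1_0$ be the closure of $\T$ for the norm $(\int|\nabla\psi|^2+(\eta+1)\psi^2)^{1/2}$. On $\mathcal D$, the form
\[
a_k(\psi)=\int|\nabla\psi|^2+\int(\eta+1-V_k)\psi^2
\]
is closed and satisfies the first Beurling--Deny criterion. By \eqref{H},
\begin{equation}\label{coercive}
a_k(\psi)\ge\|\psi\|^2+\tau^2\int|\nabla\eta|^2\psi^2 .
\end{equation}
Take a positive $f\in C_c^\infty(M)$ with $\|f\|=1$, put $q=e^{-\tau\eta}f$, and let $0\le\phi_k\in\mathcal D$ solve $a_k(\phi_k,\cdot)=\ip q\cdot$.

Bounded $H^1$ functions with compact support belong to $\mathcal D$. By \eqref{coercive}, multiplication by $\theta=e^{\tau\min\{\eta,N\}}$ therefore maps $\mathcal D$ boundedly into itself. For $\xi=\theta\phi_k$ we find
\[
\|\xi\|\ge\ip{\theta q}\xi=a_k(\phi_k,\theta^2\phi_k)=a_k(\xi)-\tau^2\int|\nabla\min\{\eta,N\}|^2\xi^2\ge\|\xi\|^2 .
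\]
Letting $N\to\infty$ gives $\|e^{\tau\eta}\phi_k\|\le1$. In particular, $g_k=(\eta+1)\phi_k\in L^2$. Hence $\phi_k\in D(L)$ and $(L-V_k)\phi_k+g_k=q$. The triples $(\phi_k,g_k,q)$ belong to $\mathcal K$ with $c=\ip qf$, and Lemma~\ref{compact} gives $t_*\ge2\tau$.

The middle inequality is Theorem~\ref{suff}.
\end{proof}

\textbf{Remark.} Existence can thus be certified by exhibiting one function $\eta$ in (i). Instantaneous blow-up can be certified by test functions violating (ii) for every $\tau$. Dropping the remainder in (ii) gives back the condition $\lambda_0(V)>-\infty$.

\section{Examples}\label{s5}

This section determines when the remainder is really needed. It also shows that the first inequality in Theorem~\ref{main} and the last one in Theorem~\ref{manifold} are sharp. The threshold between dimensions three and four comes from the local square integrability of the Green function. The same quantity governs weakly bound states, see \cite{KS}.

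\subsection{Low dimensions}

\begin{theorem}\label{low}
Assume that $\dim M\le3$ and $V\ge0$ has compact support, or that $M=(0,1)$ and $V\ge0$ is arbitrary. If $\lambda_0(V)>-\infty$, then $T_*=\infty$. Otherwise $T_*=0$.
\end{theorem}

\begin{proof}
Only the last assertion needs proof. Suppose that $\lambda_0(V)=-\infty$ and $0<T<T_*$, and take $f$ and $Z$ from Lemma~\ref{datum}. Then $\mu_k=-\lambda_0(V_k)\to\infty$. Since $V_k$ is relatively compact with respect to $L$, for $\mu_k\ge1$ there is a positive $\psi\in D(L)$ with $\|\psi\|=1$ and $(L+\mu_k)\psi=V_k\psi$.

We choose a positive $\rho\in D(L)$, independent of $k$, with $\rho+|L\rho|\le Cf$ and
\[
(L+1)^{-1}\psi\le C\rho\quad\text{on the support of }V .
\]
In the first case, take a non-negative function in $C_c^\infty(M)$ which equals one on the support of $V$. It works because $f$ is continuous and strictly positive, and $D(L)\subset H^2_\loc\subset C(M)$ continuously. In the second case take $\rho=\sin\pi x$, and use Hopf's lemma and $D(L)\subset C^1[0,1]$. Now
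\[
1=\ip{(L+\mu_k)^{-1}\psi}{V_k\psi}\le C\ip\rho{V_k\psi}=C\ip{(L+\mu_k)\rho}\psi\le C'\mu_k\ip f\psi .
\]
So $Z\ge e^{T\mu_k}\ip f\psi^2\ge e^{T\mu_k}/(C'\mu_k)^2$. This is impossible for large $k$.
\end{proof}

\subsection{Blow-up at a prescribed time}

\begin{theorem}\label{wells}
Let $M=\R^d$ with $d\ge4$, and let $0<T\le\infty$. There is $0\le V\in L^1$, supported in the unit ball and locally bounded away from the origin, with
\[
\lambda_0(V)=-\infty\qquad\text{and}\qquad t_*=T_*=T .
\]
\end{theorem}

\begin{proof}
We use a sequence of narrow wells indexed by $j\ge j_0$, with $j_0$ large. Constants are independent of $j$ and $j_0$. Put $\mu_j=j^2$. Let $\ell_j=e^{T\mu_j}$ if $T<\infty$ and $\ell_j=e^{\mu_j^2}$ if $T=\infty$. Define $r_j$ by
\[
r_j^{4-d}=\ell_j\quad(d\ge5),\qquad\log\frac1{jr_j}=\ell_j\quad(d=4).
\]
For large $j_0$ we have $r_j\le2^{-j-3}$ and $jr_j\le1/10$. Let $B_j$ be the ball of radius $r_j$ about $2^{-j}e_1$, and set
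\[
\sigma_j=\frac{1_{B_j}}{|B_j|},\qquad\psi_j=(L+\mu_j)^{-1}\sigma_j,\qquad\phi_j=(L+\mu_j+1)^{-1}\sigma_j .
\]
The kernel of $(L+\mu)^{-2}$ is radially decreasing. For $\sqrt\mu|x|\le\frac12$ it is comparable to $|x|^{4-d}$ if $d\ge5$, and to $\log(1/(\sqrt\mu|x|))$ if $d=4$. With the resolvent identity this gives
\begin{equation}\label{bessel}
\|\phi_j\|^2\le\|\psi_j\|^2\le C\ell_j,\qquad\psi_j-\phi_j\ge(L+\mu_j+1)^{-2}\sigma_j\ge c_0\ell_j\ \text{ on }B_j .
\end{equation}
Define
\[
V=\sum_j\sigma_j/\psi_j .
\]
The balls are disjoint and $\psi_j\ge cr_j^{2-d}$ on $B_j$. So the $j$-th term is at most $Cr_j^{-2}1_{B_j}$, and $V\in L^1$.

\emph{Upper bound.} We have $(L-\sigma_j/\psi_j)\psi_j=-\mu_j\psi_j$. Hence $\lambda_0(V)=-\infty$. Let $0<t<T_*$ and take $f$ and $Z$ from Lemma~\ref{datum} for the time $t$. The function $\psi_j$ has integral $1/\mu_j$, and a fixed proportion of this lies in $B(0,2)$, where $f$ is bounded away from zero. Thus
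\[
Z\ge e^{t\mu_j}\frac{\ip f{\psi_j}^2}{\|\psi_j\|^2}\ge\frac{c\,e^{t\mu_j}}{\mu_j^2\ell_j}
\]
for all $j$, which forces $t\le T$. So $T_*\le T$.

\emph{Lower bound.} The function $\phi_0=\exp(-\sqrt{1+|x|^2})$ satisfies $\phi_0\le1$ and $L\phi_0\ge-\phi_0$. With $a_j=2/(c_0\ell_j)$, define $\phi$ and $W$ by
\[
\phi=\phi_0+\sum_ja_j\phi_j,\qquad W\phi=\phi_0+\sum_j(\mu_j+1)a_j\phi_j .
\]
Both series converge in $L^2$ by \eqref{bessel}. For $i\ne j$ the distance between $B_i$ and $B_j$ is at least $2^{-i-2}$, so $\phi_i\le C2^{i(d-2)}$ on $B_j$. We take $j_0$ so large that $\sum_iCa_i2^{i(d-2)}\le1$. Then \eqref{bessel} gives
\[
\phi\le2+a_j\phi_j\le a_j\psi_j\quad\text{on }B_j .
\]
Testing term by term against $0\le v\in D(L)$, we obtain
\[
V\phi\le\sum_ja_j\sigma_j\le L\phi+W\phi .
\]
So $(\phi,W)$ is a supersolution. By \eqref{conv} and \eqref{bessel},
\[
\|e^{tW/2}\phi\|\le e^{t/2}\Bigl(\|\phi_0\|+C\sum_je^{t\mu_j/2}\ell_j^{-1/2}\Bigr),
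\]
and this is finite for $t<T$. Hence $T\le t_*\le T_*$.
\end{proof}

In the setting of \cite{CM}, this has the following consequence.

\begin{coro}
For every $d\ge2$ there are a smooth bounded domain $\Omega\subset\R^d$ and $0\le V\in L^1_\loc(\Omega)$ with $\lambda_0(V)=-\infty$ and $T_*=\infty$. For $d\ge4$ one can take a ball and a compactly supported $V$.
\end{coro}

\begin{proof}
For $d\ge4$ take $V$ from Theorem~\ref{wells} with $T=\infty$, and let $\Omega=B(0,3)$. Passing to a subdomain decreases the solutions, so $T_*=\infty$. Let $\theta\in C_c^\infty(B(0,2))$ be radial and equal to one on $B(0,1)$. Then
\[
Q(\theta\psi_j)-\int V(\theta\psi_j)^2\le-\mu_j\|\theta\psi_j\|^2+\int|\nabla\theta|^2\psi_j^2 .
\]
Outside $B(0,1)$ the $\psi_j$ are bounded in $L^2$, while $\|\psi_j\|^2\ge c_0\ell_j$. So $\lambda_0(V)=-\infty$ on $\Omega$.

For $d=2,3$ use the same construction in $\R^{d+2}=\R^{d-1}\times\R^3$, with $e_1\in\R^{d-1}$. All functions in it have the form $v(x',|z|)$. Up to a constant factor, $v\mapsto x_d\,v(x',x_d)$ is an order preserving unitary map from such functions onto $L^2$ of the half-space $\{x_d>0\}$. It transforms $-\Delta$ into the Dirichlet Laplacian. We obtain a locally bounded potential on the half-space. Any smooth bounded subdomain containing $B(0,2)\cap\{x_d>0\}$ has the required properties.
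\end{proof}

\subsection{The quadratic potential}

\begin{prop}
For $M=\R$ and $V(x)=x^2$ we have $T_*=2\pi\tau_*=\pi/2$.
\end{prop}

\begin{proof}
The function $(\sin2t)^{-1/2}\exp(-\frac12x^2\cot2t)$ is a positive solution for $0<t<\pi/2$, and it lies in $L^2$ for small $t$. By the maximum principle, $T_*\ge\pi/2$. In view of Theorem~\ref{manifold}, it remains to show $\tau_*\le1/4$.

Let $\eta$ satisfy \eqref{H}, and let $\psi\in C_c^\infty(\R)$ be even and normalized. Define $z>0$ by
\[
z(a)^2=\|\psi'\|^2+\int\eta(x+a)\psi(x)^2\,dx .
\]
Applying \eqref{H} to the translates of $\psi$ and using Jensen's inequality, we get $a^2+4\tau^2z^2(z')^2\le z^2$. For $a>0$ it follows that $z\ge a$ and
\[
\frac{az'}z\le\frac{a\sqrt{z^2-a^2}}{2\tau z^2}\le\frac1{4\tau}.
\]
Thus $a\le z(a)\le z(1)a^{1/(4\tau)}$ for all $a\ge1$, which gives $\tau\le1/4$.
\end{proof}

\end{document}
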